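\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sm}{\setminus}
\newcommand{\diver}{\operatorname{div}}

\begin{document}
\title{\Large A short proof of the positive Liouville theorem for
$p$-Laplacian type equations with a weak Fuchsian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fraas and Pinchover proved that if $V$ has a weak Fuchsian singularity at an
isolated boundary point $\zeta$ of a domain $X\subset\R^d$, then the quotient
of any two positive solutions of
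\[
-\Delta_p(u)+V|u|^{p-2}u=0
\]
has a limit at $\zeta$, and there is, up to a constant factor, exactly one
positive solution in $X$ of minimal growth at the rest of the boundary.
We give a short proof that treats all $1<p<\infty$ and $d\ge2$ at once and
uses no information on isolated singularities of $p$-harmonic functions.
It rests on maximizing an angular derivative of $\log u$. The same argument
gives their theorem on radial potentials.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Delta_p(u):=\diver(|\nabla u|^{p-2}\nabla u)$, where $1<p<\infty$.
By Liouville's theorem, the only positive solutions of $\Delta_p(u)=0$ in
$\R^d$ are the constants. If $p\le d$, a positive solution in a punctured ball
either extends across the center or is asymptotic there to a multiple of the
fundamental solution \cite{KV,Se1,Se2}.

This paper concerns the counterparts of these facts for the equation
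\begin{equation}\label{eq:1}
Q'_V(u):=-\Delta_p(u)+V|u|^{p-2}u=0\qquad\text{in }X,
\end{equation}
where $X$ is a domain in $\R^d$, $d\ge2$, and $V\in L^\infty_\loc(X)$.
Write $\partial\hat X$ for the boundary of $X$ in $\R^d\cup\{\infty\}$.
Throughout, {\bf \eqref{eq:1} is assumed to have a positive solution, and
$\zeta\in\{0,\infty\}$ is an isolated point of $\partial\hat X$}. Put
\[
N_r:=\{0<|x|\le r\}\ \text{ if }\zeta=0,\qquad
N_r:=\{|x|\ge r\}\ \text{ if }\zeta=\infty .
\]
Thus $N_r\subset X$ for $r$ near $\zeta$. The terminology below is that of
\cite{FP}.

\begin{definition}\label{def:basic}
1. The potential $V$ is {\bf Fuchsian at $\zeta$} if, for some $C_0$ and $r_0$,
\begin{equation}\label{eq:fuchs}
|x|^p|V(x)|\le C_0\qquad\text{a.e. in }N_{r_0}.
\end{equation}

2. The point $\zeta$ is {\bf regular} if $\lim_{x\to\zeta}u(x)/v(x)$ exists in
$[0,\infty]$ whenever $u$ and $v$ are positive solutions in a punctured
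neighborhood of $\zeta$.

3. A positive solution $u$ in $X$ has {\bf minimal growth near
$\partial\hat X\sm\{\zeta\}$} if the following holds. Let $K$ be a relatively
closed subset of $X$ that contains some $N_r$, with
$\Gamma:=X\cap\partial K$ smooth. Let $v$ be a positive supersolution in
$X\sm K$, continuous up to $\Gamma$, with $u\le v$ on $\Gamma$. Then $u\le v$
in $X\sm K$.
\end{definition}

Our purpose is to give a simple proof of the main result of Fraas and
Pinchover. It deals with weak Fuchsian singularities, those that disappear
after finitely many limiting dilations (Definition~\ref{def:weak}). The basic
example is $|x|^pV(x)\to0$ as $x\to\zeta$.

\begin{theorem}[{\cite[Theorem 2.1]{FP}}]\label{thm:weak}
If $V$ has a weak Fuchsian singularity at $\zeta$, then
\begin{enumerate}
\item[(i)] the point $\zeta$ is regular;
\item[(ii)] equation \eqref{eq:1} has a positive solution of minimal growth
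near $\partial\hat X\sm\{\zeta\}$, and any two such solutions are proportional.
\end{enumerate}
\end{theorem}

The same proof covers their result in the spherically symmetric case.

\begin{theorem}[{\cite[Theorem 1.2]{FP}}]\label{thm:sym}
Let $X$ and $V$ be invariant under rotations, and let $V$ be Fuchsian at
$\zeta$. Then {\rm(i)} and {\rm(ii)} hold, and the solution in {\rm(ii)} is
radial. Moreover, for each positive solution $u$ near $\zeta$ there is a radial
positive solution $\tilde u$ near $\zeta$ such that $u/\tilde u$ has a finite
positive limit at $\zeta$.
\end{theorem}

For linear equations, (i) and (ii) hold at every Fuchsian singularity
\cite{Pin}. The proof of Theorem~\ref{thm:weak} in \cite{FP} reduces the
problem by dilations to the case $V=0$, and then appeals to the exact
asymptotics of positive $p$-harmonic functions at an isolated singularity.
For $p\le d$ these come from theorems of Serrin and V\'eron (see
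\cite{PT,Se1,Se2}). For $p>d$ they are derived from a modified Kelvin
transform, weighted capacity estimates, a further blow-up and a strong
comparison principle. The extensions by Giri and Pinchover \cite{GP} and by Hou
\cite{Hou} to more general operators also pass through the asymptotics for the
equation without potential.

We replace all of this by a direct proof of the following statement.

\begin{proposition}\label{prop:radial}
Let $W$ be a radial function on $Y:=\R^d\sm\{0\}$ with
$|x|^pW\in L^\infty(Y)$. Then every positive solution of $Q'_W(u)=0$ in $Y$ is
radial.
\end{proposition}

The idea is to consider $\lambda:=\sup\partial_\theta u/u$, where
$\partial_\theta$ generates a group of rotations. After a limiting dilation the
supremum is attained. If $\lambda>0$, then $\nabla u\neq0$ wherever it is
attained, so the degeneracy of $\Delta_p$ causes no trouble there. The linear
theory then forces $\partial_\theta u=\lambda u$ everywhere, which is impossible
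because $u$ is bounded on spheres. The fundamental solution never appears, and
the sign of $p-d$ plays no role.

\begin{remark}
What is offered here is the proof. Proposition~\ref{prop:radial} itself can be
deduced from \cite[Theorem 1.2]{FP}, and for Hardy potentials related symmetry
results under pointwise bounds on $u$ are proved by Dutta and Thizy \cite{DT}.
The use of limiting dilations together with weak comparison is taken from
\cite{FP}. The device of maximizing a first-order quantity over a compact
family of solutions, so that a positive maximum falls at a noncritical point,
is modeled on the gradient bound of Caffarelli, Garofalo and Seg\`ala
\cite{CGS}. Linearizing the difference of two solutions at such a point is the
classical proof of the tangency principle \cite[Section 2.5]{PS}, a principle
that \cite{FP} also uses.
\end{remark}

Section~\ref{sec:prelim} introduces dilations, lists the standard facts that we
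quote, and states a theorem that contains both cases.
Section~\ref{sec:comp} proves the weak comparison principle in the form we
need. Proposition~\ref{prop:radial} is proved in Section~\ref{sec:radial}, and
the theorems in Section~\ref{sec:proofs}. Section~\ref{sec:further} contains
two examples.

\section{Preliminaries and the general result}\label{sec:prelim}

Let $S_r:=\{|x|=r\}$ and $a(\xi):=|\xi|^{p-2}\xi$, and fix a point
$e_1\in S_1$. A function $u\in W^{1,p}_\loc(\Omega)$ is a {\bf solution} in the
open set $\Omega$ if
\[
\int_\Omega\bigl(a(\nabla u)\cdot\nabla\varphi+V|u|^{p-2}u\varphi\bigr)\,dx=0
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
A {\bf supersolution} is a $C^1$ function for which this integral is
nonnegative when $\varphi\ge0$. If $Q'_V(u)=0$, then $u(R\,\cdot)$ solves the
equation with potential
\[
V_R(x):=R^pV(Rx).
\]

\begin{definition}\label{def:weak}
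Let $V$ be Fuchsian at $\zeta$. We call $W$ a {\bf dilation limit of $V$ at
$\zeta$} if $V_{R_n}\to W$ weak$^*$ in $L^\infty_\loc(Y)$ for some
$R_n\to\zeta$. The singularity is {\bf weak Fuchsian} if there are
$W_1,\dots,W_m$ such that $W_1$ is a dilation limit of $V$ at $\zeta$, each
$W_{i+1}$ is a dilation limit of $W_i$ at $0$ or at $\infty$, and $W_m=0$.
\end{definition}

Multiplication by $|x|^p$ identifies
\[
\mathcal B:=\{W:\ |x|^p|W|\le C_0\text{ a.e. in }Y\}
\]
with a closed ball of $L^\infty(Y)$. Hence $\mathcal B$ is compact and
metrizable for the convergence in Definition~\ref{def:weak}. It is invariant
under $W\mapsto W_R$, and its radial elements form a closed subset.

\begin{lemma}\label{lem:one}
Let $V$ be Fuchsian at $\zeta$. The set $\mathcal L$ of its dilation limits at
$\zeta$ is nonempty. If the singularity is weak Fuchsian, then
$0\in\mathcal L$.
\end{lemma}

\begin{proof}
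Setting $V=0$ outside $N_{r_0}$ does not change $\mathcal L$, so we may assume
that $V\in\mathcal B$. Then $\mathcal L$ is the set of limit points of $V_R$,
as $R\to\zeta$, in a compact metric space. It is therefore nonempty and closed.
It is also invariant under dilations, because $V_{R_n}\to W$ implies
$V_{sR_n}\to W_s$. So $\mathcal L$ contains every dilation limit of each of its
elements, and in particular it contains $W_1,\dots,W_m$.
\end{proof}

Thus assertions (i) and (ii) of both theorems reduce to the following.

\begin{theorem}\label{thm:main}
If $V$ is Fuchsian at $\zeta$ and has a radial dilation limit at $\zeta$, then
assertions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:weak} hold.
\end{theorem}

We quote three standard facts. None of them concerns singular points, and the
third is needed only for the existence statements.

\begin{enumerate}
\item[(A)] {\em Harnack inequality and interior regularity}
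\cite{DiB,Se1,To,Tr}. Let $\Omega'\Subset\Omega$ be domains, $|V|\le\Lambda$ in
$\Omega$, and let $u$ be a positive solution in $\Omega$. Then
\[
\|u\|_{C^{1,\alpha}(\overline{\Omega'})}\le C\inf_{\Omega'}u,
\]
where $C$ and $\alpha\in(0,1)$ depend only on $p,d,\Lambda,\Omega',\Omega$.

\item[(B)] {\em Linear Harnack inequality} \cite[Corollary 8.21]{GT}. Let
$w\ge0$ be a weak solution of $-\diver(A\nabla w)+cw=0$ in a ball $B$, where
$A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$ and $|c|\le\Lambda$. Then
$\sup w\le C(d,\Lambda,B)\inf w$ on the concentric ball $\frac12B$.

\item[(C)] {\em Dirichlet problem.} Recall that \eqref{eq:1} has a positive
solution. Let $\Omega\Subset X$ be a smooth domain, and let
$f\in C_0^\infty(\Omega)$ and $g\in C^\infty(\partial\Omega)$ be nonnegative
and not both zero. Then there is $w\in C(\overline\Omega)$, positive in
$\Omega$, with $Q'_V(w)=f$ in $\Omega$ and $w=g$ on $\partial\Omega$. See
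\cite{GS} and \cite[Theorem 3.10 and Proposition 5.2]{PP} for existence,
\cite{Li} for boundary regularity, and \cite{Tr} for positivity.
\end{enumerate}

We use (A) mostly in the form of the Harnack convergence principle.

\begin{lemma}\label{lem:compact}
Let $\Omega$ be a domain, $x_0\in\Omega$, and let $V_n\to W$ weak$^*$ in
$L^\infty_\loc(\Omega)$. Suppose that $u_n(x_0)=1$ and that, in each
$\Omega'\Subset\Omega$, $u_n$ is a positive solution of $Q'_{V_n}(u_n)=0$ for
large $n$. Then a subsequence of $\{u_n\}$ converges in $C^1_\loc(\Omega)$ to a
positive solution of $Q'_W(u)=0$.
\end{lemma}

\begin{proof}
The $V_n$ are locally uniformly bounded. By (A), the $u_n$ are locally bounded
in $C^{1,\alpha}$ and locally bounded away from zero. So a subsequence
converges in $C^1_\loc$ to some $u>0$. Since $a(\nabla u_n)\to a(\nabla u)$ and
$u_n^{p-1}\to u^{p-1}$ locally uniformly, we may pass to the limit in the weak
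formulation.
\end{proof}

\section{The weak comparison principle}\label{sec:comp}

The next lemma is well known for smooth domains \cite{GS}. We want it for
arbitrary open sets, so we include the usual proof, which combines the test
functions of \cite{DS} with Picone's identity \cite{AH}.

\begin{lemma}\label{lem:wcp}
Let $\Omega\Subset X$ be open and $u,v\in C(\overline\Omega)$. Suppose that $u$
is a positive solution in $\Omega$, that $v$ is a supersolution in $\Omega$,
and that $v>0$ on $\overline\Omega$. If $u\le v$ on $\partial\Omega$, then
$u\le v$ in $\Omega$.
\end{lemma}

\begin{proof}
It suffices to treat $\kappa v$ in place of $v$ for each $\kappa>1$. So we may
assume that $G:=\{u>v\}\Subset\Omega$. Let $\psi:=(u^p-v^p)_+$. Test the
equation for $u$ with $\psi u^{1-p}$ and the inequality for $v$ with
$\psi v^{1-p}$, and subtract. The terms containing $V$ cancel, leaving
\[
\int_G\Bigl[F\Bigl(\nabla u,\frac uv\nabla v\Bigr)
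+F\Bigl(\nabla v,\frac vu\nabla u\Bigr)\Bigr]dx\le0,
\]
where $F(\xi,\eta):=|\xi|^p-|\eta|^p-p\,a(\eta)\cdot(\xi-\eta)$. By strict
convexity, $F(\xi,\eta)>0$ unless $\xi=\eta$. Hence $u/v$ is locally constant
in $G$. Since $u/v>1$ in $G$ and $u/v=1$ on $\partial G$, the set $G$ is empty.
\end{proof}

\section{Radial symmetry in the punctured space}\label{sec:radial}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Let $u$ be a positive solution in $Y$. Fix a skew-symmetric matrix $J$, so that
the $e^{tJ}$ are rotations, and put
\[
Du(x):=Jx\cdot\nabla u(x)=\frac{d}{dt}\Big|_{t=0}u(e^{tJ}x),
\qquad \lambda:=\sup_Y\frac{Du}{u}.
\]
It is enough to show that $\lambda\le0$. Indeed, applying this to $J$ and $-J$
gives $Du=0$, and the vectors $Jx$ fill the hyperplane $x^\perp$ as $J$ varies.
So $u$ is then constant on each sphere $S_r$. Suppose therefore that
$0<\lambda\le\infty$.

\medskip\noindent{\bf Step 1: we may assume that the supremum is attained.}
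Choose $x_n\in Y$ with $(Du/u)(x_n)\to\lambda$, and set $r_n:=|x_n|$ and
$u_n(x):=u(r_nx)/u(r_ne_1)$. Since $D$ commutes with dilations,
\[
\frac{Du_n}{u_n}\le\lambda\ \text{ in }Y,\qquad
\frac{Du_n}{u_n}\Bigl(\frac{x_n}{r_n}\Bigr)\to\lambda .
\]
Along a subsequence, $x_n/r_n$ converges in $S_1$, and $W_{r_n}$ converges
weak$^*$ to a radial potential $\tilde W$. By Lemma~\ref{lem:compact} we may
also assume that $u_n\to\tilde u$ in $C^1_\loc(Y)$, where $\tilde u>0$ and
$Q'_{\tilde W}(\tilde u)=0$. Hence $\lambda$ is finite and is the maximum of
$D\tilde u/\tilde u$. Renaming $\tilde u,\tilde W$ as $u,W$, we have
\[
h:=\lambda u-Du\ge0\ \text{ in }Y,\qquad E:=\{x\in Y: h(x)=0\}\ne\emptyset .
\]

\medskip\noindent{\bf Step 2: $E$ is open.}
The equation is homogeneous and $W$ is radial, so the functions
\[
u^t(x):=e^{-\lambda t}u(e^{tJ}x)
\]
are again solutions. They satisfy
\begin{equation}\label{eq:flow}
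\partial_tu^t(x)=-e^{-\lambda t}h(e^{tJ}x)\le0 .
\end{equation}
Thus $w^t:=(u-u^t)/t\ge0$ for $t>0$, and $w^t\to h$ pointwise as
$t\downarrow0$.

Let $y\in E$. Then $Du(y)=\lambda u(y)>0$, so $\xi_0:=\nabla u(y)\ne0$. Since
$u$ is $C^1$, there are a ball $B\Subset Y$ centered at $y$ and $t_0>0$ such
that
\begin{equation}\label{eq:nondeg}
|\nabla u^t-\xi_0|\le|\xi_0|/2\qquad\text{in }B,\quad 0\le t\le t_0 .
\end{equation}
Subtracting the equations for $u=u^0$ and $u^t$, we get
$-\diver(A^t\nabla w^t)+c^tw^t=0$ in $B$, where
\[
A^t:=\int_0^1a'\bigl(s\nabla u+(1-s)\nabla u^t\bigr)\,ds,\qquad
c^t:=(p-1)W\int_0^1\bigl(su+(1-s)u^t\bigr)^{p-2}ds .
\]
The Jacobian matrix $a'(\xi)$ is symmetric, with eigenvalues $|\xi|^{p-2}$ and
$(p-1)|\xi|^{p-2}$. By \eqref{eq:nondeg} it is evaluated only in the ball
$|\xi-\xi_0|\le|\xi_0|/2$. Also, in $B$ the functions $u^t$, $0\le t\le t_0$,
lie between two positive constants. Therefore (B) applies with $\Lambda$
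independent of $t$, and
\[
0\le w^t(x)\le Cw^t(y)\qquad x\in\tfrac12B,\quad 0<t\le t_0 .
\]
Letting $t\downarrow0$ gives $0\le h\le Ch(y)=0$ in $\frac12B$. So $E$ is open.

\medskip\noindent{\bf Step 3: contradiction.}
The set $E$ is also closed in $Y$, and $Y$ is connected, so $h\equiv0$. By
\eqref{eq:flow}, $u(e^{tJ}e_1)=e^{\lambda t}u(e_1)$ for all $t>0$. This is
impossible, because $u$ is bounded on $S_1$.
\end{proof}

\section{Proofs of theorems \ref{thm:main}, \ref{thm:weak} and
\ref{thm:sym}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_n\to\zeta$ be such that $V_{R_n}\to W$ with $W$ radial. By
\eqref{eq:fuchs}, $W\in\mathcal B$. Given positive solutions $u,v$ near
$\zeta$, put
\[
m_n:=\min_{S_{R_n}}\frac uv,\qquad M_n:=\max_{S_{R_n}}\frac uv .
\]
By Lemma~\ref{lem:compact}, along a subsequence the functions
$u(R_nx)/u(R_ne_1)$ and $v(R_nx)/v(R_ne_1)$ converge locally uniformly to
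positive solutions of $Q'_W(w)=0$ in $Y$. By Proposition~\ref{prop:radial},
both limits equal $1$ on all of $S_1$. Hence, along this subsequence,
\begin{equation}\label{eq:key}
M_n/m_n\to1 .
\end{equation}

\medskip\noindent{\bf Regularity.}
Passing to a further subsequence, we may assume that $\{R_n\}$ is strictly
monotone and that $m_n\to L\in[0,\infty]$. By \eqref{eq:key}, also $M_n\to L$.
On the closed annulus between $S_{R_n}$ and $S_{R_{n+1}}$,
Lemma~\ref{lem:wcp} gives
\[
\min\{m_n,m_{n+1}\}\le\frac uv\le\max\{M_n,M_{n+1}\}.
\]
These annuli cover a punctured neighborhood of $\zeta$, so $u/v\to L$ at
$\zeta$.

\medskip\noindent{\bf Uniqueness.}
Let $u$ and $v$ both have minimal growth. Taking $K=N_{R_n}$ in
Definition~\ref{def:basic}, we get $m_n\le u/v\le M_n$ in $X\sm N_{R_n}$. Any
two points of $X$ lie in this set for large $n$. By \eqref{eq:key}, $u/v$ takes
the same value at both.

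\medskip\noindent{\bf Existence.}
We use the standard exhaustion argument (cf.\ \cite{Pin,PT}). Let
$\Omega_n\Subset X$ be smooth domains increasing to $X$, and fix
$x_0\in\Omega_1$. Choose nonzero functions $0\le f_n\in C_0^\infty(\Omega_n)$
whose supports tend to $\zeta$. By (C), the equation $Q'_V(w)=f_n$ has a
positive solution in $\Omega_n$ that vanishes on $\partial\Omega_n$. Let $w_n$
be its multiple with $w_n(x_0)=1$. By Lemma~\ref{lem:compact}, a subsequence of
$\{w_n\}$ converges locally uniformly to a positive solution $u$ in $X$.

Let $K,\Gamma,v$ be as in Definition~\ref{def:basic}. Fix $\kappa>1$, and fix
$r$ such that $N_r$ lies in the interior of $K$. For large $n$, $f_n$ is
supported in $N_r$, and $w_n\le\kappa u$ on $S_r$. As $w_n=0$ on
$\partial\Omega_n$, Lemma~\ref{lem:wcp} gives $w_n\le\kappa u$ in
$\Omega_n\sm N_r$. In particular $w_n\le\kappa v$ on $\Gamma\cap\Omega_n$. A
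second application of the lemma gives $w_n\le\kappa v$ in $\Omega_n\sm K$.
Letting $n\to\infty$ and then $\kappa\downarrow1$, we obtain $u\le v$ in
$X\sm K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:one}, the radial function $0$ is a dilation limit of $V$ at
$\zeta$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:one}, $V$ has a dilation limit, which is necessarily radial.
So Theorem~\ref{thm:main} gives (i) and (ii). If $u$ has minimal growth, so
does $u\circ O$ for every rotation $O$. Hence $u\circ O=cu$, and comparing the
maxima over a sphere shows that $c=1$.

For the last assertion we argue as in \cite[Lemma 5.1]{FP}. Let $u$ be a
positive solution near $\zeta$. By \eqref{eq:fuchs} and (A), applied to
$u(\rho\,\cdot)$ on a fixed annulus, there are $r$ and $C$ such that
$\max_{S_\rho}u\le C\min_{S_\rho}u$ whenever $S_\rho\subset N_r$. By (C), in
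the annulus between $S_r$ and $S_\rho$ there is a positive solution $w_\rho$
that equals, on each of the two spheres, the minimum of $u$ over that sphere.
By Lemma~\ref{lem:wcp} it is unique, hence radial, and
$w_\rho\le u\le Cw_\rho$. Letting $\rho\to\zeta$ and using
Lemma~\ref{lem:compact}, we obtain a radial solution $\tilde u$ with
$\tilde u\le u\le C\tilde u$ in the interior of $N_r$. By (i), $u/\tilde u$ has
a limit at $\zeta$, and this limit lies in $[1,C]$.
\end{proof}

\section{Examples and a concluding remark}\label{sec:further}

The asymptotic formulas on which the original proof relies now become
consequences of the theorem.

\begin{example}
Let $V=0$, and let either $\zeta=0$ and $p\le d$, or $\zeta=\infty$ and
$p\ge d$. Put $\mu(x):=|x|^{(p-d)/(p-1)}$ if $p\ne d$, and
$\mu(x):=\bigl|\log|x|\bigr|$ if $p=d$. Then $\mu$ is $p$-harmonic near $\zeta$
and tends to $\infty$ there. Let $u$ be a positive $p$-harmonic function near
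$\zeta$, and fix $r$ close to $\zeta$. By Theorem~\ref{thm:weak}, both $\lim u$
and $L:=\lim u/\mu$ exist in $[0,\infty]$.

If $L=\infty$, comparison on annuli gives $k(\mu-\mu|_{S_r})\le u$ in $N_r$ for
all $k>0$, which is absurd. If $L=0$, it gives
$u\le\max_{S_r}u+\varepsilon\mu$ for all $\varepsilon>0$. In every case it
gives $u\ge\min_{S_r}u-\varepsilon\mu$ for all $\varepsilon>0$. So either $u$
or $u/\mu$ has a finite positive limit at $\zeta$. For $\zeta=\infty$ this is
\cite[Theorem 2.3]{FP}.
\end{example}

\begin{example}
The bound on $|x|^pW$ in Proposition~\ref{prop:radial} is used only in Step 1,
but it cannot be dropped. For $W\equiv p-1$, the function $e^{x_1}$ is a
positive solution that is not radial.
\end{example}

\begin{remark}
Conjecture 1.1 of \cite{FP} predicts (i) and (ii) for every Fuchsian potential,
and also at certain nonisolated boundary points. Our argument needs a limiting
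equation that is invariant under rotations, and it does not settle that
conjecture.
\end{remark}

\end{document}
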